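\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\mathbf e}
\newcommand{\rr}{\mathbf r}
\newcommand{\vv}{\mathbf v}
\newcommand{\inter}{\operatorname{int}}

\title[Switched server systems and the Rauzy gasket]{Switched server systems with a Cantor attractor\\ and the Rauzy gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fernandes and Pires constructed a switched server system, with three tanks filled at equal rates, whose Poincar\'e map is semiconjugate to a minimal interval exchange with flips. We determine all three-tank systems with a Cantor attractor, for arbitrary filling rates. Their parameters form a disjoint union of explicit points and rectangles, indexed by the irrational points of the Rauzy gasket. The points are exactly the systems semiconjugate to a minimal interval exchange. On the rectangles the Cantor attractor coexists with zero, one or two periodic orbits. We also prove that a system with algebraic rates and parameters never has a Cantor attractor, and that the same holds for every injective piecewise affine contraction of an interval with algebraic data.
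\end{abstract}

\maketitle

\section{Introduction}

A \emph{switched server system} is a fluid model of a machine that divides its time among several queues. It goes back to Chase, Serrano and Ramadge \cite{CSR}. We consider three tanks, numbered $1,2,3$, and read tank indices modulo $3$. Tank $i$ receives fluid at a constant rate $\rho_i>0$, where $\rho_1+\rho_2+\rho_3=1$, and the server drains one tank at a time at rate $1$. The total volume is constant, so the vector of volumes $\vv=(v_1,v_2,v_3)$ may be taken in the triangle $\Delta$ of probability vectors, with vertices $\e_1,\e_2,\e_3$. Once tank $i$ is empty, the server moves to the tank $j\ne i$ for which $d_{ij}v_j$ is larger, with ties going to $i+2$. The positive weights $d_{ij}$ matter only through the numbers
\[
d_i=\frac{d_{i,i+2}}{d_{i,i+1}},\qquad r_i=\frac1{1+d_i}\in(0,1).
\]
The \emph{Poincar\'e map} $F:\partial\Delta\to\partial\Delta$ sends the state at one switching time to the state at the next. The \emph{itinerary} of $\vv\in\partial\Delta$ is the sequence of tanks served, and $\mathit{freq}(i)$ is the limiting proportion of the letter $i$ in it. The \emph{global attractor} is the union of the $\omega$-limit sets of $F$.

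Write $(i,u)$ for the point $(1-u)\e_{i+1}+u\e_{i+2}$, and put $E_i=\{(i,u):0\le u<1\}$ and $\rr_i=(i,r_i)$. We orient $\partial\Delta$ by increasing $u$.

\begin{lemma}\label{lem:F}
Let $q_j=\rho_{j-1}/(1-\rho_j)\in(0,1)$. The map $F$ is injective and
\begin{equation}\label{eq:F}
F(i,u)=\begin{cases}\bigl(i+1,\;q_{i+1}(1-u)\bigr)&\text{if }u<r_i,\\
\bigl(i-1,\;1-(1-q_{i-1})u\bigr)&\text{if }u\ge r_i.\end{cases}
\end{equation}
\end{lemma}

For equal rates and almost every $(d_1,d_2,d_3)$, finitely many limit cycles attract all orbits \cite{NPR}. Fernandes and Pires \cite[Theorem 2.2]{FP} found one exceptional vector $(d_1,d_2,d_3)$. Their system has no periodic orbit, it is semiconjugate to a minimal and uniquely ergodic interval exchange transformation (IET) with flips, its $\omega$-limit sets are Cantor sets, and its frequencies are explicit. Still for equal rates, Antunes, Bugeaud and Pires \cite{ABP} showed that the global attractor is finite when each discontinuity is rational or has a rich enough expansion in base $4$. In a related model of overloaded polling systems, MacPhee, Menshikov, Popov and Volkov \cite{MMPV} had earlier found infinitely many parameters with aperiodic trajectories. These results leave the following question open.

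\medskip
\noindent\textbf{(Q)} For given rates, exactly which parameters produce an itinerary that is not ultimately periodic, and what is then the dynamics? Can the rates and these parameters all be algebraic?
\medskip

We answer both parts of (Q) for all rates. Systems with four or more tanks are not treated.

The isometric models that we need also occur in triangle tiling billiards. Their link with the Rauzy gasket is due to Baird-Smith, Davis, Fromm and Iyer \cite{BDFI}, Hubert and Paris-Romaskevich \cite{HP}, and Paris-Romaskevich \cite{PR}. Passing between IETs and contractions by a monotone coding is also an established technique; see \cite{Pi,FP} and, for the inverse branches of expanding circle maps, \cite{BS,Br}.

The arithmetic part of (Q) concerns numbers whose expansions have linear complexity. For equal rates the base is $-2$, and the method of Adamczewski and Bugeaud \cite{AB} applies. General rates involve several algebraic bases at once, none of which need be a Pisot number. In that direction, Laurent and Nogueira \cite{LN} treated contracted rotations, and the recent criteria in \cite{Ng,SS} work in one arbitrary algebraic base under additional hypotheses on the word. Proposition \ref{prop:crit} below assumes only linear complexity.

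\section{Statement of the results}\label{sec:results}

Let $x\in\mathbb R^3$ have nonnegative entries. A \emph{step of index $k$} replaces $x_k$ by $x_k-x_{k+1}-x_{k+2}$, and is allowed if the result is nonnegative. The \emph{Rauzy gasket} \cite{AS} consists of the probability vectors that admit an infinite sequence of steps $x=x^{(0)},x^{(1)},\dots$. Let $\G$ be the Rauzy gasket with its rational points removed.

For $x\in\G$, no $x^{(n)}$ is proportional to a rational vector. So $x^{(n)}$ has at most one zero entry, exactly one step is allowed, and a zero entry remains zero. Let $\G_3$ be the set of $x\in\G$ for which every $x^{(n)}$ is positive, and let $\G_2=\G\setminus\G_3$. Both sets are uncountable: each sequence of indices in which all three occur infinitely often comes from a point of $\G_3$, and $\G_2$ contains the irrational points of the sides of the simplex.

For $x\in\G$ put $l_j=(1-x_j)/2$, $s_0=0$ and $s_j=l_1+\dots+l_j$. Divide $\mathbb R/\mathbb Z$ into the arcs $S_j=[s_{j-1},s_j)$, $j=1,2,3$. The \emph{isometric model} is the IET with flips
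\[
T_x(y)=s_{j-1}+s_j+\tfrac12-y\qquad\text{for }y\in A_j:=S_j+\tfrac12 .
\]
Its discontinuities are $c_i=s_{i-1}+x_{i+2}/2$. A point $y$ is \emph{regular} if its two-sided orbit avoids $s_0,s_1,s_2$. Its itinerary $w(y)\in\{1,2,3\}^{\mathbb Z}$ is then defined by $T_x^n(y)\in S_{w_n}$. Let $X_x$ be the closure of the set of these itineraries, with the shift $\sigma$. We call an IET \emph{minimal} if all its forward orbits are dense.

\begin{theorem}\label{thm:T}
For $x\in\G$, the subshift $X_x$ is minimal and uniquely ergodic and has no periodic point. For $x\in\G_3$, the map $T_x$ is minimal and uniquely ergodic.
\end{theorem}

We claim no novelty for Theorem \ref{thm:T}. See \cite{HP,PR} for minimality and \cite{DHS} for ergodic properties of the systems attached to the gasket. We give a proof because we need the degenerate cases and the orbits of the discontinuities.

Let $F_j:\overline{E_{j+1}}\cup\overline{E_{j+2}}\to\overline{E_j}$ be the map ``empty tank $j$''. It is given by the two expressions in \eqref{eq:F} with values in $\overline{E_j}$, and it depends only on the rates. For a sequence $w$ whose consecutive letters differ, the nested intervals
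\[
F_{w_0}\circ F_{w_{-1}}\circ\dots\circ F_{w_{-n+1}}\bigl(\overline{E_{w_{-n}}}\bigr)
\]
shrink to a point $\pi(w)$. Put $K_x=\pi(X_x)$, and $g(y)=\pi(w(y))$ for regular $y$. We shall see that $g$ is increasing. Using its one-sided limits, define
\[
R_i(x)=\bigl\{u\in(0,1):(i,u)\in[g(c_i-),g(c_i+)]\bigr\},\qquad B(x)=R_1(x)\times R_2(x)\times R_3(x).
\]
We say that $F$ is \emph{semiconjugate} to an IET $T$ of a circle if $h\circ F=T\circ h$ for some continuous nondecreasing map $h$ of degree one. Cutting the circles open at $\e_2$ and $0$ turns $T_x$ into a $4$-IET with flips, as in \cite{FP}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix any positive rates with sum $1$. The sets $B(x)$, $x\in\G$, are nonempty and pairwise disjoint. The dynamics of the system with parameter $r=(r_1,r_2,r_3)$ is as follows.
\begin{itemize}
\item[(I)] If $r$ lies in no $B(x)$, then every itinerary is ultimately periodic and the global attractor is finite.
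\item[(II)] If $x\in\G_3$, then $B(x)$ is a single point. When $r$ is this point:
\begin{itemize}
\item[(a)] there is no periodic orbit;
\item[(b)] $F$ is semiconjugate to $T_x$;
\item[(c)] the $\omega$-limit set of each orbit is $K_x$, which is a Cantor set;
\item[(d)] each orbit has $\mathit{freq}(i)=(1-x_i)/2$ for $i=1,2,3$.
\end{itemize}
\item[(III)] Let $x\in\G_2$, and let $k$ be the index of the entry that eventually vanishes. Then $R_k(x)$ is a point, and $R_{k+1}(x)$, $R_{k+2}(x)$ are nondegenerate intervals. There are numbers $\zeta_{k+1},\zeta_{k+2}$, depending only on $x$ and the rates, such that for $r\in B(x)$ the map $F$ has one periodic orbit for each of the inequalities
\[
r_{k+1}\le\zeta_{k+1},\qquad r_{k+2}>\zeta_{k+2}
\]
that holds, and no other. Every orbit that does not converge to one of these satisfies {\rm(c)} and {\rm(d)}, and such orbits exist. If $x_k>0$, each $\zeta_i$ is interior to $R_i(x)$. If $x_k=0$, then $\zeta_{k+1}=0$ and $\zeta_{k+2}=1$, so there is no periodic orbit.
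\end{itemize}
Case {\rm(II)} is the only one in which $F$ is semiconjugate to a minimal IET.
\end{theorem}

For example, take equal rates and $x\in\G_3$, and let $T_x^{-n}(c_i)\in S_{w_{-n}}$. Then the point $B(x)$ has coordinates
\[
r_i=\frac13+\frac12\sum_{n\ge0,\ w_{-n-1}=w_{-n}+1}\Bigl(-\frac12\Bigr)^n .
\]
The system of \cite{FP} corresponds to $x\approx(0.3111,\,0.1635,\,0.5254)$, whose sequence of indices repeats the block $3,1,2,1$.

\begin{corollary}\label{cor:dim}
For any rates, the parameters with a Cantor attractor form a set of Hausdorff dimension $2$. Those for which $F$ is semiconjugate to a minimal IET form an uncountable set of Hausdorff dimension $0$.
\end{corollary}

The second part of (Q) has a negative answer.

\begin{theorem}\label{thm:alg}
Suppose that the rates are algebraic. In case {\rm(II)} each of $d_1,d_2,d_3$ is transcendental, and in case {\rm(III)} $d_k$ is transcendental. Hence a system with algebraic rates and algebraic $d_1,d_2,d_3$ has a finite global attractor.
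\end{theorem}

The proof applies to a wider class. A \emph{piecewise affine contraction} is a self-map $f$ of a bounded interval, partitioned into finitely many intervals $I_a$, that agrees on $I_a$ with a map $\phi_a(z)=\lambda_az+b_a$, where $0<|\lambda_a|<1$.

\begin{theorem}\label{thm:pc}
Let $f$ be an injective piecewise affine contraction. If all $\lambda_a$, all $b_a$ and the endpoints of all $I_a$ are algebraic, then every itinerary of $f$ is ultimately periodic and its global attractor is finite.
\end{theorem}

\section{The Poincar\'e map and the proof of Lemma \ref{lem:F}}

\begin{proof}[Proof of Lemma \ref{lem:F}]
At $(i,u)$ we have $v_{i+1}=1-u$ and $v_{i+2}=u$. So the server chooses tank $i+1$ exactly when $1-u>d_iu$, that is, when $u<r_i$. Emptying the chosen tank $j$ takes time $v_j/(1-\rho_j)$, after which tank $i$ holds $\rho_iv_j/(1-\rho_j)$. For $j=i+1$ this equals $q_j(1-u)$ and is the new coordinate. For $j=i-1$ it equals $(1-q_j)u$ and is one minus the new coordinate. This proves \eqref{eq:F}. The two branches with values in $E_j$ have images in $(0,q_j]$ and $(q_j,1)$, so $F$ is injective.
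\end{proof}

Thus $F=F_j$ on the arc $[\rr_{j+1},\rr_{j+2})$. The map $F_j$ is an orientation-reversing homeomorphism onto $\overline{E_j}$ that fixes $\e_{j+1}$ and $\e_{j+2}$. Also, $\pi$ is continuous, $\pi(w)$ depends only on the \emph{past} $(w_n)_{n\le0}$, and $\pi(\sigma w)=F_{w_1}(\pi(w))$.

\begin{lemma}\label{lem:pi}
Let $X$ be a subshift without periodic points in which consecutive letters differ. Then $\pi(X)$ contains no vertex of $\Delta$, and elements of $X$ with different pasts have different images.
\end{lemma}

\begin{proof}
If $\pi(w)=\e_k$, then $w_0\ne k$ and $\pi(\sigma^{-1}w)=\e_k$. By induction the past of $w$ omits $k$, so it has period $2$. Then $X$ has a periodic point, a contradiction. Now suppose that $\pi(w)=\pi(w')$, and that $n\ge0$ is least with $w_{-n}\neq w'_{-n}$. The $F_j$ are injective, so $\pi(\sigma^{-n}w)=\pi(\sigma^{-n}w')$. This point lies on two different sides, so it is a vertex, which we have excluded.
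\end{proof}

\section{Interval exchange transformations}

\subsection{A larger family}
Let $x\in\mathbb R^3$ be nonnegative with at most one zero entry, and let $|\kappa|\le\min_ix_i$. Put
\begin{equation}\label{eq:m}
m_{i,i+1}=\frac{x_{i+2}+\kappa}2,\qquad m_{i+1,i}=\frac{x_{i+2}-\kappa}2,\qquad l_i=\frac{x_{i+1}+x_{i+2}}2>0 .
\end{equation}
For $\{i,j,k\}=\{1,2,3\}$ we have $l_i=m_{ij}+m_{ik}=m_{ji}+m_{ki}$.

Divide a circle of length $|x|=x_1+x_2+x_3$ into consecutive \emph{sides} $S_i=[o_{i+1},o_{i+2})$ of lengths $l_i$. Call the points $o_k$ \emph{vertices}. Write $\langle i,t\rangle=o_{i+1}+t$ for $0\le t\le l_i$, and call $c_i=\langle i,m_{i,i+1}\rangle$ a \emph{cut point}. Define $T=T_{x,\kappa}$ by
\begin{equation}\label{eq:T}
T\langle i,t\rangle=\begin{cases}\langle i+1,\;m_{i,i+1}-t\rangle&\text{if }0\le t<m_{i,i+1},\\
\langle i-1,\;l_{i-1}+m_{i,i+1}-t\rangle&\text{if }m_{i,i+1}\le t<l_i.\end{cases}
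\end{equation}
This is a bijection. It maps $A_j=[c_{j+1},c_{j+2})$ onto $(o_{j+1},o_{j+2}]$ by an orientation-reversing isometry. In particular $T(c_i)=o_{i+1}$, so \emph{the preimages of the vertices are the cut points}. For $x\in\G$ we have $T_{x,0}=T_x$.

Let $S_{ij}$ be the interior of $S_i\cap A_j$, an interval of length $m_{ij}$. Let $[i,t]_k$ be the point of $\overline{S_i}$ at distance $t$ from $o_k$, measured along $S_i$. For $\{i,j,k\}=\{1,2,3\}$ we have $c_i=[i,m_{ik}]_k$, and \eqref{eq:T} takes the symmetric form
\begin{equation}\label{eq:sym}
T[i,t]_k=[j,t-m_{ik}]_k\qquad(m_{ik}<t<l_i).
\end{equation}

Define regular points, their itineraries and the subshift $X(T)$ as in Section \ref{sec:results}. Call $T$ \emph{aperiodic} if no power of $T$ is the identity on an open interval.

\begin{lemma}\label{lem:code}
The map $T$ is aperiodic if and only if $X(T)$ has no periodic point. In that case a regular point is determined by either half of its itinerary, and all but countably many elements of $X(T)$ are itineraries of regular points.
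\end{lemma}

\begin{proof}
The regular points that share a finite piece of itinerary through time $0$ are those of an interval, on which the corresponding iterates are isometries. If $X(T)$ has a point of even period $p$, then $T^p$ is a translation on one such interval. This translation can be repeated arbitrarily often within the interval, so it is the identity. The converse is clear.

If two regular points share a half-itinerary, then so do all regular points between them. By Poincar\'e recurrence two of these lie on one orbit, so the half-itinerary is periodic and $X(T)$ has a periodic point. Finally, every element of $X(T)$ is a one-sided limit $w(y\pm)$, and only countably many $y$ are not regular.
\end{proof}

\begin{lemma}\label{lem:three}
If $x_k-x_{k+1}-x_{k+2}<|\kappa|$ for all $k$, then $T$ is not aperiodic.
\end{lemma}

\begin{proof}
Reflecting the circle changes the sign of $\kappa$, so assume $\kappa\ge0$. The numbers $t_i=(x_{i+1}+x_{i+2}-x_i+\kappa)/4$ are positive, and $t_i+t_{i+1}=m_{i,i+1}$. Hence $T\langle i,t_i\rangle=\langle i+1,t_{i+1}\rangle$, and $T^6$ is the identity near these points.
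\end{proof}

\subsection{Induction}
We use a version of the renormalization of Paris-Romaskevich \cite{PR}. Let $\{i,j,k\}=\{1,2,3\}$, and let $x'$ come from $x$ by a step of index $k$. Assume that $x'_k\ge|\kappa|$ and that $x'$ has at most one zero entry. Primes refer to $T'=T_{x',\kappa}$. Then
\[
m'_{ij}=m_{ij}-l_k,\qquad m'_{ji}=m_{ji}-l_k,
\]
and the other four $m_{ab}$ are unchanged. Abbreviate $[\cdot,\cdot]_k$ to $[\cdot,\cdot]$. Map the circle of $T'$ into that of $T$ by
\[
\iota[i,t]'=[i,t+l_k],\qquad \iota[j,t]'=[j,t+l_k]
\]
on the interiors of $S_i'$ and $S_j'$, by the identity on the interior of $S_k'$, and by $\iota(o_a')=o_a$ on the vertices.

Let $N_a\in\{0,1,\dots,\infty\}$ be the least $n$ for which $T^{-n}(c_a)$ is a vertex. If that vertex is $o_b$, we say that $c_a$ \emph{comes from} $o_b$.

\begin{lemma}\label{lem:ind}
\begin{itemize}
\item[(a)] Up to finitely many points, $\iota$ conjugates $T'$ to the first return map of $T$ on the image of $\iota$. The towers over the intervals $\iota(S'_{ab})$ fill the circle. The tower over $\iota(S'_{ik})$ has three floors, lying in $S_{ij},S_{ji},S_{ik}$, and the same holds with $i$ and $j$ exchanged. The other four towers have one floor, lying in $S_{ab}$.
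\item[(b)] The point $c_a$ comes from $o_b$ if and only if $c_a'$ comes from $o_b'$, and then $N_a\equiv N_a'\pmod 2$. We always have $N_a\ge N_a'$. If $a\ne k$ and $m_{ak}>0$, then $N_a\ge N_a'+2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Recall that $l_k=m_{ik}+m_{jk}$. For $0<t<m_{ik}$, formula \eqref{eq:sym} gives
\[
[i,t+l_k]\longmapsto[j,t+m_{jk}]\longmapsto[i,t]\longmapsto\iota\bigl(T'[i,t]'\bigr)\in S_k .
\]
The two intermediate points, together with those obtained by exchanging $i$ and $j$, fill the arc of radius $l_k$ around $o_k$. This arc is the complement of the image of $\iota$. For $m_{ik}<t<l_i'$ we have $T[i,t+l_k]=[j,t-m_{ik}+l_k]=\iota(T'[i,t]')$. On $S_{ki}$, both $T$ and $T'$ are given by \eqref{eq:sym} with distances measured from $o_j$, and $\iota$ preserves these distances. The remaining intervals are symmetric.

(b) Let $y$ be a point of the circle of $T'$ that is not a vertex. Then $\iota(T'^{-1}y)=T^{-n}(\iota y)$ with $n\in\{1,3\}$, and neither $\iota y$ nor any intermediate point is a vertex. This follows from (a) when $T'^{-1}y$ lies in some $S'_{ab}$. Otherwise $y=T'(o_a')$ is the point of $S_a'$ where the images of the two branches meet, and $\iota y=T(o_a)$.

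Next, $c_k=\iota(c_k')$. If $m_{ik}=0$, then $c_i=o_k=\iota(c_i')$. If $m_{ik}>0$, then $c_i$ and $T^{-1}(c_i)=[j,l_k]$ are not vertices, and $T^{-2}(c_i)=[i,l_k+m_{ik}]=\iota(c_i')$. The same holds for $c_j$. Comparing the backward orbits gives all the claims.
\end{proof}

\section{The isometric models and the proof of Theorem \ref{thm:T}}

\begin{proposition}\label{prop:gasket}
Let $|x|=1$. Then $T_{x,\kappa}$ is aperiodic if and only if $\kappa=0$ and $x\in\G$. In that case $x^{(n)}\to0$.
\end{proposition}

\begin{proof}
First consider any infinite sequence of steps in which no $x^{(n)}$ has two zero entries. The amounts subtracted are positive and summable. If the index were eventually constant, the amount would be eventually constant too, which is impossible. So each entry is infinitely often at most the amount subtracted, and $x^{(n)}\to0$.

Suppose that $T_{x,\kappa}$ is aperiodic. By Lemma \ref{lem:three} there is a step with $x_k'\ge|\kappa|$. If $x'$ had two zero entries, then $\kappa=0$ and $x$ would be rational, so $T$ would permute a finite grid of intervals. Thus Lemma \ref{lem:ind} applies, and $T'$ is aperiodic. Repeating this gives an infinite sequence of steps with $\min_ix_i^{(n)}\ge|\kappa|$. Since $x^{(n)}\to0$ and $x^{(n)}\ne0$, we get $\kappa=0$ and $x\notin\mathbb Q^3$.

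Conversely, let $x\in\G$ and $\kappa=0$. Lemma \ref{lem:ind} applies at every step. It gives sets $Y_n$, each a union of three intervals of total length $|x^{(n)}|\to0$, that meet every regular orbit. If $T^p$ were the identity on an interval $J$, then $Y_n$ would have length at least $|J|/p$ for all $n$.
\end{proof}

\begin{lemma}\label{lem:conn}
If $x\in\G_3$, then $N_1=N_2=N_3=\infty$, and the forward orbit of a vertex contains no cut point.

If $x\in\G_2$ and entry $k$ eventually vanishes, then $N_k=\infty$. Moreover, $c_{k+1}$ comes from $o_{k+2}$, $c_{k+2}$ comes from $o_{k+1}$, and $N_{k+1},N_{k+2}$ are even. The forward orbit of $o_k$ contains no cut point.
\end{lemma}

\begin{proof}
For $x\in\G_3$ all $m^{(n)}_{ab}$ are positive, and the index is not eventually constant. So Lemma \ref{lem:ind}(b) gives $N_a=\infty$ for each $a$.

If $x_k^{(n)}=0$, then the index $k$ is not used again, and $m_{k,k+1}$, $m_{k,k+2}$ stay positive. So $N_k=\infty$. At level $n$ we have $c_{k+1}=o_{k+2}$ and $c_{k+2}=o_{k+1}$, and Lemma \ref{lem:ind}(b) carries this information back to level $0$.

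Finally, the first cut point on the forward orbit of a vertex, if there is one, comes from that vertex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
By Proposition \ref{prop:gasket} and Lemma \ref{lem:code}, $X_x$ has no periodic point, and its invariant probability measures correspond to the nonatomic $T_x$-invariant ones. Let $\nu$ be one of the latter. Let $\nu^{(n)}_{ab}$ be the mass of the copy of $S^{(n)}_{ab}$ in $Y_n$, and put $z^{(n)}_c=\nu^{(n)}_{ab}+\nu^{(n)}_{ba}$ for $\{a,b,c\}=\{1,2,3\}$.

By Lemma \ref{lem:ind}(a), a step of index $k$ subtracts $\nu_{ik}+\nu_{jk}$ from both $\nu_{ij}$ and $\nu_{ji}$, and leaves the other masses unchanged. Invariance gives $\nu_{ik}+\nu_{jk}=\nu_{ki}+\nu_{kj}=(z_i+z_j)/2$. So $z^{(n)}$ undergoes the same steps as $x^{(n)}$, and the differences $\nu^{(n)}_{ab}-\nu^{(n)}_{ba}$ do not depend on $n$. Since $|z^{(n)}|=\nu(Y_n)\to0$, these differences vanish.

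We show that $z^{(0)}=x$ by a seminorm argument as in \cite{AD}. Let $\ell^{(0)}$ be a vector orthogonal to $x$. At a step of index $k$, obtain $\ell^{(n+1)}$ from $\ell^{(n)}$ by adding its $k$th entry to the other two. Then $\ell^{(n)}\cdot x^{(n)}$ and $\ell^{(n)}\cdot z^{(n)}$ are constant. The first product is zero, so $\min\ell^{(n)}\le0\le\max\ell^{(n)}$. The oscillation $\max-\min$ of $\ell^{(n+1)}$ equals that of $(\ell^{(n)}_i,\ell^{(n)}_j,0)$, so it does not increase. Thus $\ell^{(n)}$ is bounded, and $\ell^{(0)}\cdot z^{(0)}=\lim\ell^{(n)}\cdot z^{(n)}=0$. Hence $z^{(0)}=x$.

It follows that $\nu$ agrees with Lebesgue measure on every floor of every tower over $Y_n$. The floors are intervals whose lengths tend to zero, so $\nu$ is Lebesgue measure. The unique invariant measure of $X_x$ has full support, so $X_x$ is minimal.

If $x\in\G_3$, a forward orbit contains at most one cut point, by Lemma \ref{lem:conn}. After that point, every finite piece of its itinerary is shared by nearby regular points. By the minimality of $X_x$ and Lemma \ref{lem:code}, the orbit is dense. In particular there is no atomic invariant measure.
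\end{proof}

\section{Piecewise contractions and the proof of Theorem \ref{thm:main}}

\subsection{A dichotomy}
Let $f$ be a piecewise affine contraction. For a word $u=u_0\dots u_{n-1}$, let $I_u$ be the interval of points whose itinerary begins with $u$, and let $\phi_u=\phi_{u_{n-1}}\circ\dots\circ\phi_{u_0}$. Call $u$ \emph{admissible} if $I_u\ne\emptyset$. Call it \emph{absorbing} if $\phi_u$ is increasing and its fixed point lies in $\overline{I_u}$. In that case $\phi_u(I_u)\subset I_u$, so an itinerary containing $u$ continues with $uuu\dots$.

The next lemma is a simple symbolic form of the decomposition in \cite{CCG}.

\begin{lemma}\label{lem:dich}
Either every itinerary of $f$ is ultimately periodic and the global attractor is finite, or there is a minimal two-sided subshift $X$ without periodic points all of whose factors are admissible.
\end{lemma}

\begin{proof}
Let $\Omega$ be the subshift of two-sided sequences with admissible factors, and suppose that all its minimal subsets are periodic. If $\dots uuu\dots\in\Omega$, we may double $u$ to make $\phi_u$ increasing. Then $u$ is absorbing, because $\phi_u^n(I_{u^{n+1}})\subset I_u$ for all $n$.

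The elements of $\Omega$ with no absorbing factor therefore form a compact invariant set with no minimal subset, so there are none. By compactness, every long enough admissible word contains one of finitely many absorbing words. This gives the first alternative.
\end{proof}

For $w\in X$, the point $\pi_f(w)=\lim_n\phi_{w_{-n}\dots w_{-1}}(0)$ satisfies
\begin{equation}\label{eq:closure}
\pi_f(\sigma w)=\phi_{w_0}(\pi_f(w)),\qquad \pi_f(w)\in\overline{I_{w_0\dots w_m}}\quad(m\ge0).
\end{equation}
The second relation holds because $\pi_f(w)$ is the limit of $f^n(z_n)$ for any points $z_n\in I_{w_{-n}\dots w_m}$.

In the coordinate $i-1+u\in[0,3)$, the map $F$ is an injective piecewise affine contraction with six intervals. We identify its six letters with pairs of consecutive tanks, and then $\pi_F=\pi$.

\subsection{The dynamics for $r\in B(x)$}
Fix $x\in\G$ and write $T=T_x$. By Lemma \ref{lem:pi}, $g$ maps the regular points of $S_j$ into $\inter E_j$. Also $g(Ty)=F_j(g(y))$ for regular $y\in A_j$.

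\begin{lemma}\label{lem:g}
The map $g$ is strictly increasing. The arcs $G_y=[g(y-),g(y+)]$ partition $\partial\Delta$, and the map $h$ that equals $y$ on $G_y$ is continuous and nondecreasing of degree one. The endpoints of these arcs form the Cantor set $K_x$. Moreover:
\begin{itemize}
\item[(a)] $\e_k\in\inter G_{o_k}$, and $G_y\subset\inter E_j$ for $y\in\inter S_j$;
\item[(b)] $F_j(G_y)=G_{Ty}$ for $y\in\inter A_j$;
\item[(c)] $G_y$ is a point if the backward orbit of $y$ contains no vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y<y'$ be regular points of one side. By Lemma \ref{lem:code}, there is a least $n\ge1$ for which $T^{-n}y$ and $T^{-n}y'$ lie in different sides. These points belong to the same arc $A_j$, so their order in $A_j$ is the order of their $g$-images in the domain of $F_j$. Since $T$ and the maps $F_a$ all reverse order, $n$ forward steps give $g(y)<g(y')$. The assertions on the partition and on $h$ follow.

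The endpoints of the arcs form the closure of the image of $g$, which is $\pi(X_x)$. The pasts of $X_x$ form an infinite minimal subshift, hence a Cantor set, and $\pi$ embeds this set by Lemma \ref{lem:pi}. The same lemma gives (a). Taking one-sided limits in $g\circ T=F_j\circ g$ gives (b). Iterating (b) backwards and using contraction gives (c).
\end{proof}

By (a), each $R_i(x)$ is nonempty. Suppose that $r\in B(x)$, which means that $h(\rr_i)=c_i$ for each $i$. For $y\in\inter A_j$, the arc $G_y$ lies between $\rr_{j+1}$ and $\rr_{j+2}$. Therefore
\begin{equation}\label{eq:fib}
F(G_y)=G_{Ty}\qquad\text{whenever $y$ is not a cut point.}
\end{equation}
Write $G_{c_i}=[\alpha_i,\beta_i]$. One-sided limits give $F_{i-1}(\beta_i)=g(o_{i+1}-)$ and $F_{i+1}(\alpha_i)=g(o_{i+2}+)$. Since the $F_j$ reverse order,
\begin{equation}\label{eq:cut}
F\bigl([\rr_i,\beta_i]\bigr)\subset G_{o_{i+1}}\cap E_{i-1},\qquad F\bigl([\alpha_i,\rr_i)\bigr)\subset G_{o_{i+2}}\cap E_{i+1}.
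\end{equation}

Call the orbit of $\vv$ \emph{captured} if, for some $n$, the forward $T$-orbit of $h(F^n\vv)$ contains no cut point. Captured orbits exist, since regular points do. By \eqref{eq:fib}, the itinerary of a captured orbit eventually agrees with that of some $w\in X_x$. The distance from $F^n\vv$ to $\pi(\sigma^nw)$ then tends to $0$. So, by Theorem \ref{thm:T}, \emph{every captured orbit satisfies {\rm(c)} and {\rm(d)} of Theorem \ref{thm:main}}.

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(II)}]
By Lemmas \ref{lem:conn} and \ref{lem:g}(c), each $G_{c_i}$ is a point, so $B(x)$ is a point. By \eqref{eq:cut}, $h(F(\rr_i))=o_{i+1}=T(c_i)$. Together with \eqref{eq:fib} this gives $h\circ F=T\circ h$ everywhere. Every orbit is captured, by Lemma \ref{lem:conn}. This proves (c) and (d), and (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(III)}]
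As before, $G_{c_k}$ is a point. Let $i=k+1$. By Lemma \ref{lem:conn}, $T^{N_i}(o_{i+1})=c_i$ with $N_i$ even, and no earlier point of this orbit is a cut point. So $F^{N_i}$ restricts to an increasing homeomorphism $\Phi:G_{o_{i+1}}\to G_{c_i}$, which does not depend on $r\in B(x)$. Hence $R_i(x)$ is a nondegenerate interval.

By \eqref{eq:cut}, the points of $[\alpha_i,\rr_i)$ go to $G_{o_k}$, and their orbits are captured by Lemma \ref{lem:conn}. The points of $[\rr_i,\beta_i]$ return to $G_{c_i}$ by the map $\Psi=\Phi\circ F_{i-1}$, and
\begin{equation}\label{eq:ret}
F^{N_i+1}(\beta_i)=\Psi(\beta_i)=\alpha_i .
\end{equation}

If $x_k>0$, then $x$ is positive and $G_{c_i}\subset\inter E_i$. Thus $\Psi$ is a decreasing affine contraction of $G_{c_i}$ into itself. By \eqref{eq:ret}, its fixed point $(i,\zeta_i)$ is interior to $G_{c_i}$. An orbit that enters $G_{c_i}$ and is not captured follows $\Psi$ in $[\rr_i,\beta_i]$ forever. It converges to the fixed point along these visits, which forces $r_i\le\zeta_i$. Conversely, if $r_i\le\zeta_i$, the fixed point is periodic for $F$.

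If $x_k=0$, then $c_i=o_{i+1}$. By \eqref{eq:cut}, $F$ maps $[\rr_i,\beta_i]$ into $G_{c_i}\cap E_{i-1}\subset[\alpha_i,\rr_i)$. So every orbit entering $G_{c_i}$ is captured, and we put $\zeta_i=0$.

For $i=k+2$ the argument is the mirror image. Now $[\rr_i,\beta_i]$ goes to $G_{o_k}$, and $[\alpha_i,\rr_i)$ returns to $G_{c_i}$ through $G_{o_{k+1}}$. The condition for a periodic orbit becomes $\zeta_i<r_i$, with $\zeta_i=1$ if $x_k=0$.

The two periodic orbits are distinct, since each meets only one of the arcs $G_{c_a}$. Finally, an orbit that is not captured enters some $G_{c_a}$, and $G_{c_k}$ leads through $G_{o_{k+1}}$ to $G_{c_{k+2}}$. So all orbits have been accounted for.
\end{proof}

\subsection{There are no other exceptional parameters}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Suppose that the conclusion of (I) fails. Take $X$ as in Lemma \ref{lem:dich}, an invariant probability measure $\mu$ on $X$, and $\nu=\pi_*\mu$. No single past has positive mass, since it would be periodic. So $\nu$ is nonatomic, by Lemma \ref{lem:pi}. By \eqref{eq:closure}, $F\circ\pi=\pi\circ\sigma$ almost everywhere, so $\nu$ is $F$-invariant. Since $F$ is injective, $\nu(F(J))=\nu(J)$ for every arc $J$, and $\nu$ is carried by the image of $F$.

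Put $m_{ij}=\nu(E_i\cap F^{-1}E_j)$. Invariance gives $m_{ij}+m_{ik}=m_{ji}+m_{ki}$, so $\kappa=m_{i,i+1}-m_{i+1,i}$ does not depend on $i$. All three letters occur in $X$, so each $\nu(E_i)$ is positive. Hence the $m_{ij}$ have the form \eqref{eq:m}, with $|x|=1$ and at most one zero entry in $x$. Let $T=T_{x,\kappa}$, and define
\[
\hat h(i,u)=\bigl\langle i,\ \nu\{(i,u'):u'\le u\}\bigr\rangle .
\]
This map is continuous and nondecreasing, it carries $\nu$ to Lebesgue measure, and $\hat h(\rr_i)=c_i$.

Let $u<r_i$ and $\hat h(i,u)=\langle i,t\rangle$. The part of the image of $F$ that precedes $F(i,u)$ in $E_{i+1}$ is the image of the arc from $(i,u)$ to $\rr_i$. Its mass is $m_{i,i+1}-t$. The other branch is similar, so \eqref{eq:T} shows that $\hat h\circ F=T\circ\hat h$ holds $\nu$-almost everywhere. Thus, for $\mu$-almost every $w$, the point $\hat h(\pi(w))$ is regular and has itinerary $w$. It follows that $X(T)=X$. By Lemma \ref{lem:code} and Proposition \ref{prop:gasket}, $\kappa=0$ and $x\in\G$.

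It also follows that $\hat h(g(y))=y$ for almost every $y$, so $\hat h=h$ by monotonicity. Therefore $h(\rr_i)=c_i$ for each $i$, that is, $r\in B(x)$. This proves (I).

If $r\in B(x)$, the itineraries that are not ultimately periodic are those of the captured orbits. Their frequencies determine $x$, so the sets $B(x)$ are disjoint.

Finally, let $h'$ semiconjugate $F$ to a minimal IET $T'$. Then $h'$ maps each $\omega$-limit set onto the whole circle, which excludes (I). In case (III), $h'(K_x)$ is the whole circle, so $h'$ is constant on $G_{c_{k+1}}$. By \eqref{eq:ret}, this constant is a periodic point of $T'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
We use a counting argument in the spirit of \cite{Ga}. Each iterate $T_x^m(y)$, $m\le n$, has the form $\pm y+as_1+bs_2+c/2$ with integers $a,b,c=O(n)$. So the first $n$ letters of an itinerary are determined by the position of $(y,s_1,s_2)$ relative to $n^{O(1)}$ planes in $\mathbb R^3$. Hence the subshifts $X_x$, $x\in\G$, together have only $n^{O(1)}$ factors of length $n$.

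Thus $\bigcup_xK_x$ is covered by $n^{O(1)}$ intervals of exponentially small length, and it has box dimension $0$. In case (II) all three points $\rr_i$ lie in this set. In case (III) one of them does, and $B(x)$ is a nondegenerate rectangle. The corollary follows.
\end{proof}

\section{Algebraic parameters and the proofs of Theorems \ref{thm:alg} and \ref{thm:pc}}

\subsection{A lower bound for sums}
Let $\mathsf k\subset\mathbb R$ be a number field. Normalize its absolute values so that the product formula holds and the real place $v_0$ given by the inclusion has the usual absolute value. Let $H$ be the associated height, and let $\mathcal S$ be a finite set of places containing the infinite ones. We use two classical results \cite[Chapter 7]{BG}.

\smallskip
\noindent\emph{The Subspace Theorem.} For $v\in\mathcal S$, let $L_{v,1},\dots,L_{v,n}$ be independent linear forms in $n$ variables over $\mathsf k$, and let $\varepsilon>0$. The nonzero vectors $Z$ of $\mathcal S$-integers with $\prod_{v\in\mathcal S}\prod_i|L_{v,i}(Z)|_v\le H(Z)^{-\varepsilon}$ lie in finitely many proper subspaces of $\mathsf k^n$.

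\smallskip
\noindent\emph{The unit equation theorem.} For $a_1,\dots,a_n\in\mathsf k^\times$, the equation $\sum a_iu_i=1$ has finitely many solutions in $\mathcal S$-units with no vanishing subsum.

\smallskip
Fix a nonprincipal ultrafilter on $\mathbb N$, and say that a property holds for \emph{most} $N$ if it holds on a member of the ultrafilter. Let $\mathbb K$ consist of the sequences $a=(a_N)$ in $\mathsf k$ with $\log H(a_N)=O(N)$, two sequences being identified if they agree for most $N$. This is an ordered field containing $\mathsf k$. Put $\|a\|=\lim|a_N|^{1/N}$, the limit being taken along the ultrafilter. The function $\|\cdot\|$ is multiplicative and equals $1$ on $\mathsf k^\times$. By Liouville's inequality, $0<\|a\|<\infty$ for $a\ne0$.

Let $\Gamma_0$ be a finitely generated group of positive elements of $\mathsf k$, and choose $\mathcal S$ so that they are $\mathcal S$-units. Let $\Gamma\subset\mathbb K$ be the group of sequences with terms in $\Gamma_0$.

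The point of the next lemma is that $\delta$ does not depend on the number of terms. The device of multiplying a small quantity by many monomials before applying the Subspace Theorem is taken from Corvaja and Zannier \cite{CZ}.

\begin{lemma}\label{lem:sum}
Given $\theta_1,\dots,\theta_m\in\mathbb K$, there is $\delta>0$ with the following property. Every nonzero finite sum $\Sigma=\sum_j\pm\gamma_j\theta_{i_j}$, with $\gamma_j\in\Gamma$ and $\|\gamma_j\|\ge1$, satisfies $\|\Sigma\|\ge\delta$.
\end{lemma}

\begin{proof}
Let $\mathcal R\subset\mathbb K$ be the $\mathsf k$-span of $\Gamma$, which is a ring. The group $\Gamma/\Gamma_0$ is torsion-free, since positive roots are unique. So any finitely many elements of $\Gamma$ are constant multiples of monomials $z^\alpha$, $\alpha\in\mathbb Z^s$, where $z_1,\dots,z_s\in\Gamma$ are multiplicatively independent modulo $\Gamma_0$.

These monomials are linearly independent over $\mathsf k$. Indeed, a minimal relation would have no vanishing proper subsum for most $N$. By the unit equation theorem, the ratio of two of its monomials would take finitely many values, and so would be constant for most $N$.

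\smallskip
\noindent\emph{Claim.} If $\theta_1,\dots,\theta_m$ are linearly independent over $\mathcal R$, there is $\delta_0>0$, depending only on them, with the following property. Let $z_1,\dots,z_s$ be as above, and let $P_1,\dots,P_m$ be Laurent polynomials over $\mathsf k$, not all zero. If $z^\alpha$ is the largest monomial occurring in them, then $\|\sum_iP_i(z)\theta_i\|\ge\delta_0\|z^\alpha\|$.

\smallskip
Multiplying by a common denominator, which is of size $e^{O(N)}$, we may assume that the $\theta_{i,N}$ are algebraic integers. Choose $D\ge1$ with $\prod_i\prod_{v\in\mathcal S}|\theta_{i,N}|_v\le D^N$ for most $N$, and put $\delta_0=(2D)^{-2}\min_i\|\theta_i\|$. We may assume that $\alpha=0$ and that this monomial occurs in $P_1$. Write $P_i=\sum_\alpha p_{i,\alpha}z^\alpha$ and $\Sigma=\sum_iP_i(z)\theta_i$, and suppose that $\|\Sigma\|<\delta_0$.

Choose cubes $Q\subset Q'$ in $\mathbb Z^s$ such that $\#Q'\le2\#Q$ and $Q+\alpha\subset Q'$ for every exponent $\alpha$ that occurs. Consider the vector
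\[
Z=(Z_{i,\beta})=(z^\beta\theta_i),\qquad 1\le i\le m,\quad\beta\in Q'.
\]
At every place of $\mathcal S$ take the coordinate forms, with one change: at $v_0$, for $\beta\in Q$, replace $Z_{1,\beta}$ by
\[
\sum_{i,\alpha}p_{i,\alpha}Z_{i,\alpha+\beta}=z^\beta\,\Sigma .
\]
This form contains $Z_{1,\beta}$, and the other variables $Z_{1,\beta'}$ in it have $z^{\beta'}<z^\beta$. So the forms at $v_0$ remain independent. The $z_N^\beta$ are $\mathcal S$-units. Hence, for most $N$, the double product in the Subspace Theorem is at most
\[
|\Sigma_N/\theta_{1,N}|^{\#Q}\,D^{N\#Q'}\le4^{-N}.
\]
Since $\log H(Z_N)=O(N)$, the theorem applies. For most $N$, the vector $Z_N$ lies in one fixed proper subspace. So $\sum_i\tilde P_i(z)\theta_i=0$ for some Laurent polynomials $\tilde P_i$ that are not all zero. This contradicts the independence of the $\theta_i$ and of the monomials, and proves the claim.

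\smallskip
In general, choose a maximal $\mathcal R$-independent subfamily $(\theta_t')$ of the $\theta_i$. There are $A\ne0$ and $A_{it}$ in $\mathcal R$ with $A\theta_i=\sum_tA_{it}\theta_t'$. Write the $A_{it}$ as $\mathsf k$-linear combinations of a finite set $\Gamma_1\subset\Gamma$, and let $\delta_1=\min_{\gamma\in\Gamma_1}\|\gamma\|$.

For $\Sigma$ as in the lemma, $A\Sigma=\sum_tP_t(z)\theta_t'$ for suitable $z$ and $P_t$. Each monomial that occurs is a constant multiple of some $\gamma_j\gamma$ with $\gamma\in\Gamma_1$, so its norm is at least $\delta_1$. If $\Sigma\ne0$, the claim gives $\|\Sigma\|\ge\delta_0\delta_1/\|A\|$.
\end{proof}

\subsection{Words of linear complexity}

\begin{proposition}\label{prop:crit}
Let $\phi_a(z)=\lambda_az+b_a$ be finitely many maps with real algebraic coefficients and $0<|\lambda_a|<1$. Let $w_0w_1\dots$ be a word whose number $p(n)$ of factors of length $n$ is $O(n)$. Put
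\[
\xi_n=\lim_{m\to\infty}\phi_{w_n}\circ\dots\circ\phi_{w_m}(0),\qquad\Lambda_n=\lambda_{w_0}\cdots\lambda_{w_{n-1}} .
\]
If $\xi_0$ is algebraic, there are $n<n'$ with $\xi_n=\xi_{n'}$ and $\Lambda_{n'}/\Lambda_n>0$.
\end{proposition}

\begin{proof}
Let $p(n)\le Cn$ for $n\geq1$, with $C$ an integer. Then $p(N+1)-p(N)\le2C$ for infinitely many $N$. Choose the ultrafilter so that this holds for most $N$, and consider only such $N$. Let $\mathsf k$ be generated by $\xi_0$ and the coefficients, and let $\Gamma_0$ be generated by the $|\lambda_a|$.

For each factor $u$ of length $N$, choose one factor $ua$ and call it \emph{preferred}. If some factor $ua$ has a period at most $N/2$, choose that one. It is unique: if $ua$ and $ua'$ have periods $t,t'\le N/2$, then, numbering letters from $0$,
\[
a=u_{N-t}=u_{N-t-t'}=u_{N-t'}=a'.
\]
At most $2C$ factors of length $N+1$ are not preferred. Two occurrences of the same non-preferred factor are more than $N/2$ apart, since otherwise it would have a period at most $N/2$.

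Continue $u$ to an infinite word by always taking the preferred extension of the last $N$ letters. Let $y(u)$ be the value of this word, defined in the same way as $\xi_0$. The word is ultimately periodic, with preperiod and period at most $CN$. So $y(u)\in\mathsf k$ and $\log H(y(u))=O(N)$. For a factor $U=U_0\dots U_N$ put
\[
e(U)=y(U_0\dots U_{N-1})-\phi_{U_0}\bigl(y(U_1\dots U_N)\bigr).
\]
This number vanishes when $U$ is preferred.

Let $\eta_n=\xi_n-y(w_n\dots w_{n+N-1})$ and $e_n=e(w_n\dots w_{n+N})$. Then $\eta_n=\lambda_{w_n}\eta_{n+1}-e_n$, and so
\begin{equation}\label{eq:eta}
\eta_n=\frac1{\Lambda_n}\,\eta_0+\sum_{j<n}\frac{\Lambda_j}{\Lambda_n}\,e_j .
\end{equation}
As $N$ varies, $\eta_0$ and the values $e(U)$ at the non-preferred factors, padded with zeros, define $2C+1$ elements of $\mathbb K$. Let $\delta$ be given by Lemma \ref{lem:sum} for these elements. Now choose an integer $M\geq1$ with $\lambda^M<\delta$, where $\lambda=\max_a|\lambda_a|$.

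By the pigeonhole principle, there are $n<n'\le2CMN$, depending on $N$, at which the same factor of length $MN$ begins and for which $\Lambda_n$ and $\Lambda_{n'}$ have the same sign. Then
\[
\Sigma_N:=\xi_n-\xi_{n'}=\eta_n-\eta_{n'},\qquad|\Sigma_N|=O(\lambda^{MN}).
\]
Expand $\eta_n$ and $\eta_{n'}$ by \eqref{eq:eta}. Each non-preferred factor occurs at most $4CM+1$ times before position $n'$, so the number of nonzero terms is bounded independently of $N$. Each coefficient is, up to sign, an element of $\Gamma_0$ that is at least $1$ and has logarithmic height $O(N)$. The number of terms, their signs and their indices are the same for most $N$.

Thus $\Sigma=(\Sigma_N)$ is a sum of the kind in Lemma \ref{lem:sum}, and $\|\Sigma\|\le\lambda^M<\delta$. Hence $\Sigma_N=0$ for most $N$.
\end{proof}

\begin{lemma}\label{lem:trans}
Let $f$ be an injective piecewise affine contraction with algebraic $\lambda_a$ and $b_a$. Let $X$ be a two-sided subshift without periodic points whose factors are admissible. Then $\pi_f(w)$ is transcendental for every $w\in X$.
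\end{lemma}

\begin{proof}
By injectivity, only $O(n)$ points reach an endpoint of some $I_a$ within $n$ steps. The first $n$ letters of the itinerary are constant between consecutive such points. So there are $O(n)$ admissible words of length $n$.

Suppose that $\pi_f(w)$ is algebraic, and apply Proposition \ref{prop:crit} to the word $w_{-1}w_{-2}\dots$. Here $\xi_n=\pi_f(\sigma^{-n}w)$. We obtain $n<n'$ such that, for $u=w_{-n'}\dots w_{-n-1}$, the map $\phi_u$ is increasing and fixes $\pi_f(\sigma^{-n'}w)$. By \eqref{eq:closure}, $u$ is absorbing. So $w$ ends with $uuu\dots$, and $X$ has a periodic point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The branches of $F$ have algebraic coefficients. For $r\in B(x)$, the factors of $X_x$ are admissible by \eqref{eq:fib}. So every point of $K_x$ has a transcendental coordinate $u$, by Lemma \ref{lem:trans}. Whenever $G_{c_i}$ is a point, $\rr_i\in K_x$, and then $d_i=1/r_i-1$ is transcendental. This applies to every $i$ in case (II) and to $i=k$ in case (III). The last assertion now follows from Theorem \ref{thm:main}.
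\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pc}]
Otherwise, take $X$ as in Lemma \ref{lem:dich}. Since $X$ is infinite, it has factors of every length with two right extensions. By compactness there are $w,w'\in X$ that agree at all negative times and have $w_0\ne w_0'$. By \eqref{eq:closure}, $\pi_f(w)=\pi_f(w')$ is a common endpoint of $I_{w_0}$ and $I_{w_0'}$. It is therefore algebraic, contrary to Lemma \ref{lem:trans}.
\end{proof}

\end{document}
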